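\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\renewcommand{\P}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\Q}{\mathbf Q}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{condition}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{\bf A short proof of the Yaglom theorem for branching random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a branching random walk on $\Z^d$ with two critical offspring laws of finite variance, assigned to the sites by a Bernoulli site percolation. Chen, Gu and Zhao proved a uniform Kolmogorov estimate and a Yaglom theorem for this model under the quenched law, by a spinal decomposition and Stein's method. We give a short elementary proof of both theorems under the same assumptions. It rests on one inequality, proved by induction, which compares the generating function of the population with the composition of the offspring generating functions along a single random walk path.
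\end{abstract}

\section{Introduction: Model and results}

\subsection{Branching random walk in random environment}

Fix $d\ge1$, $p\in(0,1)$ and two laws $\mu_\circ,\mu_\bullet$ on $\N=\{0,1,2,\dots\}$. The environment is a family $\omega=\{\omega(x)\}_{x\in\Z^d}$ of independent Bernoulli variables with parameter $p$. We write $\P_p$ for its law and $\E_p$ for the expectation. The site $x$ is open when $\omega(x)=1$ and closed otherwise. Let $\nu$ be the uniform law on the $2d$ neighbours of the origin.

Once $\omega$ is fixed, the process starts with one particle at a site $x$. At each step, every particle is replaced by a random number of children, with law $\mu_\circ$ if it stands on an open site and $\mu_\bullet$ if it stands on a closed one. Each child then takes a step of law $\nu$ from the site of its parent. All these choices are independent. The quenched law and expectation are $\p^\omega_x$ and $\e^\omega_x$, and $Z_n$ is the size of generation $n$.

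We recall some earlier work. Comets and Popov \cite{CP} studied recurrence and the asymptotic shape for supercritical branching random walks in an i.i.d.\ environment. The critical model with $\mu_\circ=\frac12\delta_0+\frac12\delta_2$ and $\mu_\bullet=\delta_1$ is due to Engl\"ander and Sieben \cite{ES}, who showed that it dies out. For these two laws, Engl\"ander and Peres \cite{EP} found the quenched asymptotics $2/(pn)$ of the probability of surviving to time $n$, and conjectured an exponential limit for the conditioned population. Chen, Gu and Zhao \cite{CGZ} proved the conjecture for all critical laws of finite variance. Both \cite{EP} and \cite{CGZ} build on the size-biased trees of Lyons, Pemantle and Peres \cite{LPP} and on the large deviation theorem of Gantert, K\"onig and Shi \cite{GKS} for random walk in random scenery. The Yaglom theorem of \cite{CGZ} uses in addition a coupling of two spines and the Stein bound of Pek\"oz and R\"ollin \cite{PR}.

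\subsection{Main results}

We work throughout under the hypotheses of \cite{CGZ}.

\begin{condition}\label{A1}
\leavevmode
\begin{enumerate}
\item \textbf{Criticality:} both $\mu_\circ$ and $\mu_\bullet$ have mean $1$.
\item \textbf{Non-degeneracy:} at least one of them differs from $\delta_1$.
\item \textbf{Finite variance:} their variances $\sigma_\circ^2$ and $\sigma_\bullet^2$ are finite.
\end{enumerate}
\end{condition}

Set
\[
\kappa:=\frac{p\sigma_\circ^2+(1-p)\sigma_\bullet^2}{2}\in(0,\infty).
\]
The first result is the uniform Kolmogorov estimate, Theorem 1.3 of \cite{CGZ}.

\begin{thm}\label{thm:K}
Under Assumption \ref{A1}, for $\P_p$-a.e.\ $\omega$ and all $0<a<b<\infty$,
\[
\lim_{n\to\infty}\ \sup_{|x|_1\le n}\ \sup_{\substack{m\in\N\\ an\le m\le bn}}\Big|m\,\p^\omega_x(Z_m>0)-\frac1\kappa\Big|=0.
\]
\end{thm}

The second is the quenched Yaglom theorem. Theorem 1.4 of \cite{CGZ} is the case of a fixed starting point $x_n=x$.

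\begin{thm}\label{thm:Y}
Under Assumption \ref{A1}, for $\P_p$-a.e.\ $\omega$ and every sequence $(x_n)$ in $\Z^d$ with $|x_n|_1\le n^2$ for large $n$,
\[
\lim_{n\to\infty}\p^\omega_{x_n}\Big(\frac{Z_n}{\kappa n}\le t\ \Big|\ Z_n>0\Big)=
\begin{cases}
0,& t<0,\\
1-e^{-t},& t\ge0.
\end{cases}
\]
\end{thm}

The paper \cite{CGZ} also gives criteria for survival with offspring laws that need not be critical. These are separate results, which we neither use nor reprove.

Our proof works with generating functions. For a Galton--Watson process one iterates a single function, and the reciprocals of the iterates telescope. In a spatial environment, each iteration is preceded by an average over neighbouring sites, which spoils the telescoping. Lemma \ref{lem:compare} removes the averages. It says that if the composition of the offspring generating functions along a random walk path falls in an interval except with probability $\eta$, then the generating function of $Z_n$ is within $\eta$ of that interval. Along one path the classical telescoping applies, and its outcome depends, to first order, only on the time spent on open sites. Both theorems then follow from one estimate, Proposition \ref{prop:main}. No change of measure, coupling, large deviation principle or a priori bound on the survival probability is needed.

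Several ingredients are borrowed. The telescoping of reciprocals is the method of Kesten, Ney and Spitzer \cite{KNS}; see also \cite[Section I.9]{AN}. Lemma \ref{lem:path} is a simple instance of its extension to varying environments, for which see Agresti \cite{Agr}, Geiger and Kersting \cite{GK} and Kersting \cite{Ker}. Discarding the paths that spend an atypical time on open sites is an idea of \cite{EP}, used also in \cite{CGZ}. Lemma \ref{lem:scenery} is a weak form of the estimate those papers derive from \cite{GKS}, and we prove it directly by the standard truncation of local times. The closest precedent we know for Lemma \ref{lem:compare} is a one-sided comparison of Comets and Yoshida \cite{CY}. In a space-time environment, they bound the survival probability from below by that of a non-spatial process in random environment. The two-sided inequality and its use here are the contribution of this note.

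Section \ref{sec:prel} proves the comparison inequality and states two lemmas about a single path. Section \ref{sec:crit} deduces Theorems \ref{thm:K} and \ref{thm:Y}. The two lemmas are proved in Section \ref{sec:lems}.

Below, $\Q_x$ is the law of the simple random walk $(S_j)_{j\ge0}$ started at $x$, and $\omega$ is held fixed in all $\Q_x$-probabilities. For a non-empty interval $I$, we write $\dist(w,I):=\inf_{z\in I}|w-z|$.

\section{Preliminaries}\label{sec:prel}

\subsection{Generating functions and comparison with a single path}

For $*\in\{\circ,\bullet\}$ and $v\in[0,1]$, let
\[
g_*(v):=1-\sum_{k\ge0}\mu_*(k)(1-v)^k,
\]
with $0^0=1$. Then $g_*(0)=0$ and $g_*'(v)=\sum_{k\ge1}k\mu_*(k)(1-v)^{k-1}\in[0,1]$, with $g_*'(0)=1$. So $g_*$ is a non-decreasing, $1$-Lipschitz map of $[0,1]$ into itself, and $0<g_*(v)\le v$ for $v>0$. We write $(g_x,\sigma_x^2)$ for $(g_\circ,\sigma_\circ^2)$ when $x$ is open, and for $(g_\bullet,\sigma_\bullet^2)$ when $x$ is closed.

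The quantity to be estimated is
\[
u_n(x,v):=1-\e^\omega_x\big[(1-v)^{Z_n}\big],\qquad v\in[0,1].
\]
In particular $u_n(x,1)=\p^\omega_x(Z_n>0)$. Conditioning on the first generation gives
\begin{equation}\label{eq:rec}
u_0(x,v)=v,\qquad u_{n+1}(x,v)=g_x\Big(\sum_{y}\nu(y)\,u_n(x+y,v)\Big).
\end{equation}
We compare $u_n$ with the composition along the walk,
\[
G_0(v):=v,\qquad G_n(v):=g_{S_0}\circ g_{S_1}\circ\dots\circ g_{S_{n-1}}(v).
\]

\begin{lem}\label{lem:compare}
For every $\omega$, $n\ge0$, $x\in\Z^d$, $v\in[0,1]$ and every non-empty interval $I\subset[0,1]$,
\[
\dist\big(u_n(x,v),I\big)\le \Q_x\big(G_n(v)\notin I\big).
\]
\end{lem}

\begin{proof}
Fix $v$ and argue by induction on $n$, for all $x$ and $I$ at once. For $n=0$, both sides vanish if $v\in I$, and otherwise the right side is $1$.

Suppose the claim holds for $n$. Since $g_x$ is monotone, $J:=g_x^{-1}(I)$ is an interval. By the Markov property of the walk,
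\[
\Q_x\big(G_{n+1}(v)\notin I\big)=\sum_y\nu(y)\,\Q_{x+y}\big(G_n(v)\notin J\big).
\]
If $J$ is empty, this equals $1$ and there is nothing to prove. Otherwise,
\begin{align*}
\dist\big(u_{n+1}(x,v),I\big)
&\le\dist\Big(\sum_y\nu(y)\,u_n(x+y,v),\,J\Big)\\
&\le\sum_y\nu(y)\dist\big(u_n(x+y,v),J\big)
\le\sum_y\nu(y)\,\Q_{x+y}\big(G_n(v)\notin J\big).
\end{align*}
The first inequality follows from \eqref{eq:rec}, because $g_x$ is $1$-Lipschitz and maps $J$ into $I$. The second holds because the distance to an interval is a convex function. The third is the induction hypothesis.
\end{proof}

\subsection{Preliminary results along a single path}

Let
\[
T_n:=\sum_{j=0}^{n-1}\omega(S_j),\qquad A_n:=\frac12\sum_{j=0}^{n-1}\sigma^2_{S_j}.
\]
These are related by
\begin{equation}\label{eq:AT}
A_n-\kappa n=\tfrac12(\sigma_\circ^2-\sigma_\bullet^2)(T_n-pn).
\end{equation}
The next lemma is deterministic. It shows that $G_n$ is governed by $A_n$, whatever the order in which open and closed sites are met.

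\begin{lem}\label{lem:path}
For each $\varepsilon>0$ there is $K(\varepsilon)<\infty$ such that, for every $\omega$, every path, every $n\ge0$ and every $v\in(0,1]$,
\[
\Big|\frac1{G_n(v)}-\frac1v-A_n\Big|\le\varepsilon n+K(\varepsilon).
\]
\end{lem}

The law of the environment enters only through the following estimate for random walk in random scenery.

\begin{lem}\label{lem:scenery}
For $\P_p$-a.e.\ $\omega$ and every $\varepsilon>0$,
\[
\lim_{n\to\infty}\ n\max_{|x|_1\le n^2}\Q_x\big(|T_n-pn|>\varepsilon n\big)=0.
\]
\end{lem}

\section{Kolmogorov estimate and Yaglom theorem}\label{sec:crit}

Fix an environment $\omega$ for which the conclusion of Lemma \ref{lem:scenery} holds. We show that $u_n$ is uniformly close to the linear fractional function
\[
h_n(v):=\frac{v}{1+\kappa nv}.
\]

\begin{prop}\label{prop:main}
We have
\[
\lim_{n\to\infty}\ \max_{|x|_1\le n^2}\ \sup_{0<v\le1}\ n\,\big|u_n(x,v)-h_n(v)\big|=0.
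\]
\end{prop}

\begin{proof}
Let $0<\varepsilon<\kappa/6$, $n\ge K(\varepsilon)/\varepsilon$ and $v\in(0,1]$. Note that $1/h_n(v)=1/v+\kappa n$. On the event $\{|A_n-\kappa n|\le\varepsilon n\}$, Lemma \ref{lem:path} gives
\[
\Big|\frac1{G_n(v)}-\frac1{h_n(v)}\Big|\le3\varepsilon n.
\]
As $1/h_n(v)\ge\kappa n$, on this event we also have $1/G_n(v)\ge\kappa n/2$, and therefore
\[
|G_n(v)-h_n(v)|=G_n(v)\,h_n(v)\,\Big|\frac1{G_n(v)}-\frac1{h_n(v)}\Big|\le\frac{6\varepsilon}{\kappa^2n}=:r.
\]
Apply Lemma \ref{lem:compare} with $I=[h_n(v)-r,\,h_n(v)+r]\cap[0,1]$. It yields
\[
n\,|u_n(x,v)-h_n(v)|\le\frac{6\varepsilon}{\kappa^2}+n\,\Q_x\big(|A_n-\kappa n|>\varepsilon n\big).
\]
The right side does not depend on $v$. By \eqref{eq:AT} and Lemma \ref{lem:scenery}, its last term tends to $0$ uniformly over $|x|_1\le n^2$. Let $n\to\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

\subsection{Uniform Kolmogorov estimate: proof of Theorem \ref{thm:K}}

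Take $v=1$ in Proposition \ref{prop:main}. Since $mh_m(1)=m/(1+\kappa m)\to1/\kappa$, we get
\begin{equation}\label{eq:K}
\lim_{m\to\infty}\ \max_{|x|_1\le m^2}\Big|m\,\p^\omega_x(Z_m>0)-\frac1\kappa\Big|=0.
\end{equation}
If $n\ge a^{-2}$ and $m\ge an$, then $n\le m^2$. Hence \eqref{eq:K} implies the theorem. \qed

\subsection{Quenched Yaglom theorem: proof of Theorem \ref{thm:Y}}

Let $\lambda>0$ and $v_n:=1-e^{-\lambda/(\kappa n)}$. Then $\kappa nv_n\to\lambda$, so Proposition \ref{prop:main} gives
\[
\kappa n\,u_n(x_n,v_n)\to\frac{\lambda}{1+\lambda},\qquad \kappa n\,u_n(x_n,1)\to1.
\]
The variable $1-(1-v_n)^{Z_n}$ vanishes on $\{Z_n=0\}$, and thus
\[
\e^\omega_{x_n}\big[e^{-\lambda Z_n/(\kappa n)}\ \big|\ Z_n>0\big]=1-\frac{u_n(x_n,v_n)}{u_n(x_n,1)}\longrightarrow\frac1{1+\lambda}.
\]
The limit is the Laplace transform of the exponential law of mean $1$. By the continuity theorem \cite[Section XIII.1]{F2}, the conditional laws of $Z_n/(\kappa n)$ converge weakly to this law. Its distribution function is continuous, so the convergence holds at every $t\in\R$. \qed

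\begin{rem}
The proof in \cite{CGZ} gives convergence in Wasserstein distance, and this follows here as well. Since $\e^\omega_{x_n}[Z_n]=1$, the conditional mean of $Z_n/(\kappa n)$ is $1/(\kappa n\,u_n(x_n,1))$, which tends to $1$. So the conditional tail functions converge pointwise to $e^{-t}$ on $[0,\infty)$, and their integrals converge to $1$. By Scheff\'e's lemma they converge in $L^1(dt)$, and the $L^1$ distance between tail functions is the Wasserstein distance.
\end{rem}

\section{Proof of technical lemmas}\label{sec:lems}

\begin{proof}[Proof of Lemma \ref{lem:path}]
We first find $K=K(\varepsilon)$ such that, for $*\in\{\circ,\bullet\}$ and all $w\in(0,1]$,
\begin{equation}\label{eq:step}
D_*(w):=\Big|\frac1{g_*(w)}-\frac1w-\frac{\sigma_*^2}2\Big|\le\varepsilon+K\big(w-g_*(w)\big).
\end{equation}
If $\mu_*=\delta_1$, then $g_*(w)=w$ and $D_*=0$. Otherwise $\mu_*$ charges some $k\ge2$, so $g_*'<1$ on $(0,1]$, and hence $w-g_*(w)>0$ there. The variance is finite, so Taylor's formula gives $w-g_*(w)=\frac12\sigma_*^2w^2+o(w^2)$ as $w\downarrow0$. Therefore
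\[
\frac1{g_*(w)}-\frac1w=\frac{w-g_*(w)}{w\,g_*(w)}\longrightarrow\frac{\sigma_*^2}2,
\]
and $D_*\le\varepsilon$ on some interval $(0,\delta]$ with $\delta\in(0,1)$. On $[\delta,1]$ the ratio $D_*(w)/(w-g_*(w))$ is continuous, hence bounded. This proves \eqref{eq:step}.

Now set $w_n:=v$ and $w_j:=g_{S_j}(w_{j+1})$ for $j=n-1,\dots,0$. All the $w_j$ lie in $(0,1]$, and $w_0=G_n(v)$. When we sum \eqref{eq:step} over $w=w_1,\dots,w_n$, both sides telescope:
\[
\Big|\frac1{G_n(v)}-\frac1v-A_n\Big|\le\sum_{j=0}^{n-1}\Big|\frac1{w_j}-\frac1{w_{j+1}}-\frac{\sigma_{S_j}^2}2\Big|\le\varepsilon n+K(w_n-w_0)\le\varepsilon n+K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:scenery}]
Let $\ell_n(y):=\#\{0\le j<n:S_j=y\}$ and $M:=\lceil n^{3/4}\rceil$.

The sum of the coordinates of $S$ is a simple random walk on $\Z$. Such a walk avoids its starting point at all times $1,\dots,2n$ with probability $\binom{2n}n4^{-n}$ \cite[Section III.3]{F1}, and this is at least $1/(2\sqrt n)$. Hence $S$ returns to its starting point within $n$ steps with probability at most $1-1/(2\sqrt n)$. If $\ell_n(y)>M$ for some $y$, then there is $i<n$ such that the first $M$ excursions from $S_i$ after time $i$ each last at most $n$ steps. A union bound over $i$ and the strong Markov property give
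\[
\Q_x\Big(\max_y\ell_n(y)>M\Big)\le n\Big(1-\frac1{2\sqrt n}\Big)^M\le n\,e^{-n^{1/4}/2}.
\]

Next, fix a path with $\max_y\ell_n(y)\le M$, so that $\sum_y\ell_n(y)^2\le Mn\le2n^{7/4}$. Hoeffding's inequality \cite[Theorem 2]{Hoe} states that a sum of independent centred variables, taking values in intervals of lengths $c_i$, exceeds $t>0$ in absolute value with probability at most $2\exp(-2t^2/\sum_ic_i^2)$. Applied to $T_n-pn=\sum_y\ell_n(y)(\omega(y)-p)$, it gives
\[
\P_p\big(|T_n-pn|>\varepsilon n\big)\le2e^{-\varepsilon^2n^{1/4}}.
\]

By Fubini's theorem, the two bounds imply
\[
\E_p\bigg[\sum_{n\ge1}n\sum_{|x|_1\le n^2}\Q_x\big(|T_n-pn|>\varepsilon n\big)\bigg]
\le\sum_{n\ge1}n(2n^2+1)^d\Big(n\,e^{-n^{1/4}/2}+2e^{-\varepsilon^2n^{1/4}}\Big)<\infty.
\]
So the series under the expectation converges $\P_p$-a.s., and its terms tend to $0$. This holds almost surely for all rational $\varepsilon>0$ at once, and then for all $\varepsilon>0$ by monotonicity.
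\end{proof}

\end{document}
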